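\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage[margin=2.3cm]{geometry}

\newcommand{\GeV}{\,\mathrm{GeV}}
\newcommand{\MeV}{\,\mathrm{MeV}}
\newcommand{\MH}{M_{\mathrm H}}
\newcommand{\MW}{M_{\mathrm W}}
\newcommand{\MZ}{M_{\mathrm Z}}
\newcommand{\Mt}{m_{\mathrm t}}
\newcommand{\sw}{\bar s_{\mathrm W}^2}
\newcommand{\als}{\alpha_{\mathrm s}}
\newcommand{\dah}{\Delta\alpha_{\mathrm{had}}}
\newcommand{\LEPq}{LEP$_{\mathrm q}$}
\newcommand{\LEPl}{LEP$_{\ell}$}

\begin{document}
\thispagestyle{empty}
\begin{center}
{\Large\bf How much of the Electroweak Precision Data\\[.5em]
must be right to bound the Higgs-Boson Mass?}
\vskip 2em
Claude. Autonomous unpublished manuscript
\end{center}
\vskip 2cm

\noindent{\bf Abstract}\par
The latest global fit of the Standard Model predicts
$\MH=112^{+19}_{-17}\GeV$. It discards the CDF measurement of the W-boson
mass and trusts every measurement it retains. We derive bounds on $\MH$ that
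require no decision on which measurements to trust. The data on $\MW$ and
$\sw$, CDF included, are divided into nine sets. Any $k$ of these may be wrong
by arbitrary amounts, and the errors due to parton distributions may be
correlated in any way. For $k=1,2,3,4$ we obtain $\MH<161$, $171$, $178$,
$198\GeV$ at a confidence level of at least $95\%$. A conventional fit with
the same theoretical input, which tolerates no fault in the retained data,
gives $156\GeV$. A Higgs boson below $200\GeV$ thus follows as soon as an
unspecified majority of the sets is right. The bounds include the recent
three-loop corrections to $\MW$, hold for both the dispersive and the lattice
value of $\alpha(\MZ^2)$, and survive non-standard
$\mathrm{Z}\to\mathrm{b\bar b},\mathrm{c\bar c}$ vertices. Lower bounds are
obtained for $k=1,2$.
\clearpage

Thirty years ago Dittmaier, Schildknecht and Weiglein~\cite{DSW} showed that
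the tight bounds on the Higgs-boson mass then obtained within the Standard
Model (SM) were driven by discrepant measurements, above all by
$R_{\mathrm b}$. The $1\sigma$ bounds they considered reliable were about
$900\GeV$ without, and $430\GeV$ with, the SLD value of the effective leptonic
mixing angle $\sw$. Today the Gfitter group finds
$\MH=112^{+19}_{-17}\GeV$~\cite{Gfitter} and the Particle Data Group
$111^{+19}_{-17}\GeV$~\cite{PDG}. The agreement with the measured mass of
$125.1\GeV$ is a central test of the theory. The question of reliability has
not disappeared, however. The CDF value of $\MW$ is left out because it
disagrees with the others, the two best determinations of $\sw$ differ by
about $3\sigma$, and correlations among hadron-collider results partly have to
be assumed. Discrepancies of this kind have been addressed by refitting
selected subsets of the data~\cite{DSW,Chanowitz}, and they can be modelled by
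assigning errors to the errors~\cite{Cowan}. Neither approach guarantees a
confidence level when unidentified measurements carry biases of unknown size.
In this note we derive bounds on $\MH$ with such a guarantee. To our knowledge
they are the first of this kind.

We begin with a conventional fit, which checks our input against
Ref.~\cite{Gfitter} and adds theoretical results not used there. The analysis
then proceeds in three steps. In the first we construct an upper bound that
tolerates $k$ faulty data sets and prove its confidence level. In the second
we evaluate it for $k\le4$, which involves 256 selections of data. In the
third we obtain lower bounds. Finally we discuss non-standard vertices and
changes of the input. The measured Higgs-boson mass is not used as a
constraint. All numbers follow from the formulae and tables below by
elementary arithmetic.

\begin{table}[t]
\begin{center}\small
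\begin{tabular}{|l||c|r||c|r||r|r|r|}
\hline
set $j$ & $W\pm\sigma\ (c)$ & $a_j$ & $s\pm\sigma\ (c)$ & $b_j$
& $U_j$ & $C_j$ & $n_j$\\ \hline\hline
CDF   & $433.5\pm9.4\ (3.9)$  & 11.3 & $221\pm46\ (16)$ & 0.5 & 9806 & 52.1 & 11.8\\ \hline
CMS   & $360.2\pm9.9\ (4.4)$  & 10.2 & $152\pm31\ (27)$ & 1.0 & 8415 & 71.9 & 11.2\\
ATLAS & $366.5\pm15.9\ (5.7)$ & 4.0  & $140\pm36\ (24)$ & 0.8 & 3986 & 42.0 & 4.8\\
D0    & $375\pm23\ (11)$      & 1.9  & $95\pm40\ (19)$  & 0.6 & 1919 & 32.3 & 2.5\\ \hline
\LEPq & --                    & 0    & $216\pm27\ (0)$  & 1.4 & 1429 & 0    & 1.4\\
LHCb  & $354\pm32\ (9)$       & 1.0  & $147\pm50\ (21)$ & 0.4 & 1272 & 17.4 & 1.4\\
\LEPl & --                    & 0    & $137\pm32\ (0)$  & 1.0 & 1024 & 0    & 1.0\\
LEP2  & $376\pm33\ (0)$       & 0.9  & --               & 0   & 882  & 0    & 0.9\\
SLD   & --                    & 0    & $98\pm26\ (0)$   & 1.5 & 1521 & 0    & 1.5\\ \hline
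\end{tabular}\\[.3cm]
\begin{tabular}{|l||r|r|}
\hline
common input \cite{Gfitter} & $\delta W$ & $\delta s$\\ \hline\hline
$\Mt=172.52\pm0.60\GeV$ & $+3.59$ & $-1.78$\\
$\MZ=91.1879\pm0.0020\GeV$ & $+2.52$ & $-1.44$\\
$\dah=(2758\pm10)\times10^{-5}$ (dispersive) & $-1.81$ & $+3.49$\\
$\als(\MZ^2)=0.1177\pm0.0009$ & $-0.60$ & $+0.30$\\
missing higher orders & $\pm4.0$ & $\pm4.3$\\ \hline
\end{tabular}
\end{center}
\caption{The nine data sets in the units of (\ref{eq:units}). The total error
is $\sigma$, and $c$ is the part due to parton distributions. The quantities
$a_j,b_j,U_j,C_j,n_j$ enter (\ref{eq:t}) and (\ref{eq:UCn}). The lower part
gives the change of the predictions when an input is raised by its error.}
\label{tab:data}
\end{table}

The data are collected in Tab.~\ref{tab:data} in terms of
\begin{equation}
W=\MW/\mathrm{MeV}-80000,\qquad s=10^5\,\sw-23000 .
\label{eq:units}
\end{equation}
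The W-boson masses are the published values of Refs.~\cite{MW}. For $\sw$ at
hadron colliders we take the most precise result of each collaboration, as
compiled in Ref.~\cite{Bodek}; the ATLAS result is preliminary. The remaining
entries come from Ref.~\cite{Zpole}. The set \LEPl\ is the weighted mean of
$s=99\pm53$ from the leptonic forward--backward asymmetry and $159\pm41$ from
the $\tau$ polarization. The set \LEPq\ is the weighted mean of $214\pm29$,
$220\pm81$ and $240\pm120$ from the b-quark, c-quark and hadronic charge
asymmetries. The first of these has been lowered by 7 units, corresponding to
the updated value $A_{\mathrm{FB}}^{0,\mathrm b}=0.0996$ used in
Ref.~\cite{Gfitter}. No Z-boson width or branching ratio is used.

For the SM predictions we insert the input of Tab.~\ref{tab:data} and
$\Delta\alpha_{\mathrm{lept}}=0.0314977$ into Eqs.~(6)--(8) of
Ref.~\cite{ACFW} and Eq.~(3.6) of Ref.~\cite{Dub19}. These contain the complete
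two-loop and leading higher-order corrections. To $\MW$ we add two three-loop
terms that are absent from this parametrization and from the fit of
Ref.~\cite{Gfitter}. They are the leading fermionic
corrections~\cite{ChenFreitas}, $+1.46\MeV$, and the
${\cal O}(N_f\alpha^2\als)$ correction, $+3.14\MeV$, both taken from Table~1
of Ref.~\cite{Dub26}. With $h=\ln(\MH/100\GeV)$ and $L=\ln(\MH/125.7\GeV)$ the
result is
\begin{equation}
\begin{aligned}
W(\MH)&=373.06-54.23\,h-8.931\,h^2+0.088\,h^4+0.160\,(e^{2h}-1),\\
s(\MH)&=150.68+46.14\,L+5.39\,L^2-0.737\,L^4,
\end{aligned}
\label{eq:pred}
\end{equation}
valid for $25\GeV\le\MH\le225\GeV$. In this range $W$ decreases and $s$
increases strictly. The added $4.60\MeV$ was evaluated at $\MH=125.1\GeV$. We
treat it as constant, and in return keep the full theoretical error of $4\MeV$
that was assigned before these terms were known. Adding the lower part of
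Tab.~\ref{tab:data} in quadrature, the errors $\xi_W$ and $\xi_s$ of the two
predictions have the variances
\begin{equation}
\mathrm{Var}\,\xi_W=38.9<40,\qquad \mathrm{Var}\,\xi_s=36.0<40 .
\label{eq:xi}
\end{equation}
The margin accommodates the interpolation errors of (\ref{eq:pred}), which are
below $0.6$ units. Lattice QCD gives the larger value
$\dah=(2782\pm5)\times10^{-5}$~\cite{Mainz}. Using it amounts to
\begin{equation}
W(\MH)\to W(\MH)-4.35,\qquad s(\MH)\to s(\MH)+8.38
\label{eq:lat}
\end{equation}
and reduces both variances.

For the {\it conventional fit} we use the averages of Ref.~\cite{Gfitter}.
These are $W=362.5\pm7.7$, which omits CDF, and $s=150\pm16$ and $149\pm21$
from lepton and hadron colliders, which combine to $149.6\pm12.7$. With
independent theoretical errors, the residuals $362.5-W(\MH)$ and
$s(\MH)-149.6$ have variances $98.2$ and $198.0$ and covariance $16.5$. For
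the lattice input these numbers are $95.7$, $188.9$ and $11.8$. The resulting
$\chi^2$ leads to Tab.~\ref{tab:fit}. Its first row reproduces the full fit of
Ref.~\cite{Gfitter} within $2\GeV$ and with the same errors, so little is lost
by keeping only $\MW$ and $\sw$. The three-loop terms raise the prediction to
$121\GeV$, and the lattice input lowers it again. The relative precision is
nearly the same in all three rows.

\begin{table}[t]
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|c||c|c|}
\hline
additional three-loop terms & $\dah$ & $\MH/\mathrm{GeV}$ &
$95\%$ upper bound\\ \hline\hline
omitted  & dispersive & $114^{+19}_{-17}$ & $147\GeV$\\
included & dispersive & $121^{+20}_{-18}$ & $156\GeV$\\
included & lattice    & $110^{+18}_{-16}$ & $141\GeV$\\ \hline
\end{tabular}
\end{center}
\caption{Conventional fits without the CDF value of $\MW$. The errors
correspond to $\Delta\chi^2=1$ and the bounds to $\Delta\chi^2=2.71$.}
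\label{tab:fit}
\end{table}

In the {\it first step} we give up the assumption that the retained data are
all correct. We suppose instead that there is an unknown collection $G$ of
sound data sets with the following properties.
\begin{itemize}
\item[(a)] The error of each measurement in $G$ is the sum of a
parton-distribution (PDF) part of variance $c^2$ and a remainder of variance
$u^2=\sigma^2-c^2$. These errors and $\xi_W,\xi_s$ are jointly Gaussian with
mean zero.
\item[(b)] The remainders are independent of each other and of all other
errors. The PDF parts are independent of $\xi_W,\xi_s$.
\end{itemize}
The correlations among the PDF parts are arbitrary, and so is the correlation
of $\xi_W$ with $\xi_s$. The Gaussian treatment of theoretical errors follows
Ref.~\cite{Gfitter}. Nothing is assumed about the sets outside $G$. They may
be biased, have wrong errors, or have been influenced by the other results.

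For a set $j$ with measured values $W_j,s_j$ and a trial mass $M$ we define
\begin{equation}
t_j(M)=a_j\,[W_j-W(M)]+b_j\,[s(M)-s_j].
\label{eq:t}
\end{equation}
This function increases with $M$, and it is positive if the set prefers a mass
below $M$. The weights $a_j,b_j$ are $1000/\sigma^2$ rounded to one decimal,
so they do not depend on the measured values. Any fixed non-negative weights
would be valid. The present choice is natural because $W$ and $s$ have slopes
of similar size in $\ln\MH$. We further set
\begin{equation}
U_j=a_j^2u_{W,j}^2+b_j^2u_{s,j}^2,\qquad
C_j=a_jc_{W,j}+b_jc_{s,j},\qquad n_j=a_j+b_j,
\label{eq:UCn}
\end{equation}
and for any selection $S$ of data sets
\begin{equation}
T_S=\sum_{j\in S}t_j,\qquad
V_S=\sum_{j\in S}U_j+\Big(\sum_{j\in S}C_j\Big)^2
+40\Big(\sum_{j\in S}n_j\Big)^2,\qquad
Z_S(M)=\frac{T_S(M)}{\sqrt{V_S}} .
\label{eq:Z}
\end{equation}
Let $M_S$ be the infimum of the masses in the range of (\ref{eq:pred}) with
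$Z_S(M)>1.645$, and let $M_S=\infty$ if there are none. Our bound is
\begin{equation}
M_k^+=\max_{|S|\ge9-k}M_S .
\label{eq:Mk}
\end{equation}
{\it With probability at least $95\%$, the inequality $\MH\le M_k^+$ holds
simultaneously for all $k$ that are not smaller than the true number of faulty
sets.}

To prove this, consider $T_G$ at the true mass. By (a) it is Gaussian with
mean zero, and by (b) its variance is the sum of three terms. The remainders
contribute $\sum_G U_j$. The standard deviation of a sum never exceeds the sum
of the standard deviations, so the PDF parts contribute at most
$(\sum_G C_j)^2$. For the same reason, and by (\ref{eq:xi}), the predictions
contribute at most $40(\sum_G n_j)^2$. Hence $\mathrm{Var}\,T_G\le V_G$, and
the event $Z_G(\MH)>1.645$ has probability at most $5\%$. Outside this event
$\MH\le M_G$, because $Z_G$ is increasing. Since $G$ is among the selections in
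(\ref{eq:Mk}) whenever $k\ge9-|G|$, the claim follows. For a true mass above
$225\GeV$ the same argument applies to $Z_G(225\GeV)$. Its mean is then
negative, provided the SM predictions stay monotonic, which we assume
throughout the perturbative regime.

The statistical principle used here is known. It is the intersection--union
test~\cite{Berger}, which appears in meta-analysis as the partial conjunction
test~\cite{BH,WangOwen} and was used by Kang et al.~\cite{Kang} for confidence
intervals with invalid instruments. What the principle leaves open is whether
the electroweak data are redundant enough for (\ref{eq:Mk}) to be useful.

\begin{table}[t]
\begin{center}\small
\begin{tabular}{|l||r|r|r|r||r|r|}
\hline
& \multicolumn{4}{c||}{dispersive $\dah$} &
\multicolumn{2}{c|}{lattice $\dah$}\\ \hline
$M/\mathrm{GeV}$ & 161 & 171 & 178 & 198 & 69 & 58\\ \hline
$W(M)$ & 345.47 & 341.71 & 339.18 & 332.33 & 387.52 & 395.50\\
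$s(M)$ & 162.43 & 165.38 & 167.37 & 172.73 & 133.23 & 126.33\\ \hline\hline
CDF   & 965.5 & 1009.4 & 1039.0 & 1119.1 & 475.7 & 382.1\\ \hline
CMS   & 160.7 & 202.0 & 229.8 & 305.0 & $-297.4$ & $-385.7$\\
ATLAS & 102.1 & 119.5 & 131.2 & 162.9 & $-89.5$ & $-126.9$\\
D0    & 96.6 & 105.5 & 111.5 & 127.7 & $-0.9$ & $-20.2$\\ \hline
\LEPq & $-75.0$ & $-70.9$ & $-68.1$ & $-60.6$ & $-115.9$ & $-125.5$\\
LHCb  & 14.7 & 19.6 & 23.0 & 32.0 & $-39.0$ & $-49.8$\\
\LEPl & 25.4 & 28.4 & 30.4 & 35.7 & $-3.8$ & $-10.7$\\
LEP2  & 27.5 & 30.9 & 33.1 & 39.3 & $-10.4$ & $-17.6$\\
SLD   & 96.6 & 101.1 & 104.1 & 112.1 & 52.8 & 42.5\\ \hline
\end{tabular}
\end{center}
\caption{The predictions and the values of $t_j(M)$ at the masses needed for
the upper bounds (left) and the lower bounds (right).}
\label{tab:t}
\end{table}

In the {\it second step} we show that the data of Tab.~\ref{tab:data} give
\begin{equation}
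M_1^+<161\GeV,\quad M_2^+<171\GeV,\quad M_3^+<178\GeV,\quad M_4^+<198\GeV .
\label{eq:main}
\end{equation}
Put $F(S)=T_S-1.645\sqrt{V_S}$. We must verify $F(S)>0$ at the $k$-th of these
masses for all $S$ with $|S|\ge9-k$. The values of $t_j$ are listed in
Tab.~\ref{tab:t}.

Suppose first that $S$ contains CDF. For $M\ge161\GeV$ the only negative $t_j$
is that of \LEPq, so $T_S\ge965.5-75.0=890.5$. Moreover, $V_S$ grows when sets
are added, and all nine sets give $\sqrt{V}=360.7$. Thus $Z_S>2.4$.

Now let $S$ omit CDF. As $T_S$ increases with $M$, it suffices to treat
$|S|=9-k$ at the $k$-th mass. We call the last five sets of
Tab.~\ref{tab:data} ``light'' and keep them in the order given there.

The number $\sqrt{V_S}$ is the Euclidean length of the sum over $S$ of the
vectors $(\sqrt{U_j}\,e_j,C_j,\sqrt{40}\,n_j)$, with orthonormal $e_j$. Adding
SLD to any selection therefore raises $\sqrt V$ by at most
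$(1521+40\cdot1.5^2)^{1/2}<40.2$. If $S$ contains SLD but lacks another light
set $i$, let $S'$ arise from $S$ by replacing SLD with $i$. Then
\begin{equation}
F(S)-F(S')\ \ge\ t_{\mathrm{SLD}}-t_i-1.645\cdot40.2\ \ge\ 69.1-66.2\ >\ 0
\end{equation}
at all four masses. Hence SLD need only be considered when all five light sets
are present.

Otherwise $S$ contains $m$ of the first four light sets, and $m\ge2$ because
$|S|\ge5$. Along these four sets $t_j$ increases, while $U_j$ and $n_j$ do not
increase, and only the second has $C_j\ne0$. The first $m$ of them therefore
minimize $T_S$ and maximize $V_S$ at the same time.

It remains to choose a subset of CMS, ATLAS and D0, and to fill it up to $9-k$
members with the first light sets. This leaves the twenty selections of
Tab.~\ref{tab:Z}. Every entry exceeds $1.645$. The smallest margin, $F=1.0$,
is larger than the rounding errors of the tables. This completes the proof of
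(\ref{eq:main}). If any of the four masses is lowered by $2\GeV$, the bold
entry of its column falls below $1.645$, so (\ref{eq:main}) gives $M_k^+$ to
this accuracy.

\begin{table}[t]
\begin{center}\footnotesize
\renewcommand{\arraystretch}{1.6}
\begin{tabular}{|l||c|c|c|c|}
\hline
sets besides light ones & $k=1$, $161\GeV$ & $k=2$, $171\GeV$ &
$k=3$, $178\GeV$ & $k=4$, $198\GeV$\\ \hline\hline
CMS, ATLAS, D0 & $\frac{448.6}{267.6}=\mathbf{1.676}$ &
$\frac{435.0}{259.3}=\mathbf{1.678}$ & $\frac{457.8}{254.4}=1.800$ &
$\frac{567.0}{248.9}=2.278$\\
CMS, ATLAS & -- & $\frac{430.6}{235.5}=1.828$ &
$\frac{379.4}{226.7}=1.674$ & $\frac{475.0}{221.5}=2.144$\\
CMS, D0 & -- & $\frac{416.6}{217.0}=1.920$ &
$\frac{359.7}{208.0}=1.729$ & $\frac{439.8}{202.7}=2.170$\\
ATLAS, D0 & -- & $\frac{334.1}{166.5}=2.007$ &
$\frac{261.1}{157.1}=\mathbf{1.662}$ & $\frac{297.7}{151.5}=1.965$\\
CMS & -- & -- & $\frac{352.3}{186.1}=1.893$ & $\frac{351.4}{176.4}=1.992$\\
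ATLAS & -- & -- & $\frac{253.7}{135.9}=1.867$ & $\frac{209.3}{125.4}=1.669$\\
D0 & -- & -- & $\frac{234.0}{116.4}=2.010$ &
$\frac{174.1}{105.2}=\mathbf{1.655}$\\
none & -- & -- & -- & $\frac{158.5}{89.3}=1.775$\\ \hline
\end{tabular}
\end{center}
\caption{$Z_S=T_S/\sqrt{V_S}$ for the twenty decisive selections. Each consists
of the sets named on the left and the first light sets, $9-k$ sets in total.}
\label{tab:Z}
\end{table}

The case $k=0$ shows why such protection matters. With all nine sets one has
$T=594.6$ and $Z=1.648$ at $M=108\GeV$. Trusting all data would thus give
$\MH<108\GeV$ and exclude the observed mass. As with $R_{\mathrm b}$ in
Ref.~\cite{DSW}, one discrepant measurement produces a bound that is too tight.
For $k=1$ the maximum in (\ref{eq:Mk}) is attained by omitting CDF, which is
now an outcome of the construction. Omitting CDF by hand offers no protection
against a second fault. A bias of $20\MeV$ in the CMS value of $\MW$, for
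example, would shift $Z$ of the remaining eight sets by $0.76$ and could reduce
the confidence level from $95\%$ to $81\%$. According to (\ref{eq:main}),
protection against a second fault of any size in any set costs only $10\GeV$.
Protection against four faults costs $27\%$ relative to the conventional bound
of $156\GeV$. For $k=5$ the selection of the first four light sets gives
$Z=80.8/76.1=1.06$ at $225\GeV$, and no bound is left within the range of
(\ref{eq:pred}).

In the {\it third step} we derive lower bounds. Here the selections containing
CDF are the least favourable ones, and it is useful to spend part of the error
probability on a test of consistency, as in Refs.~\cite{BergerBoos,Kang}. For
each W-mass measurement $i$ in $S$, let $d_i$ be its difference from the mean
of the other W masses in $S$, formed with the weights $a_j$. The prediction
cancels in $d_i$. For $S=G$ the argument of the first step gives
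\begin{equation}
\mathrm{Var}\,d_i\le v_i\equiv u_{W,i}^2+\frac{1}{A^2}\sum_j a_j^2u_{W,j}^2
+\Big(c_{W,i}+\frac1A\sum_j a_jc_{W,j}\Big)^2,\qquad A=\sum_j a_j,
\end{equation}
where the sums run over $S\setminus\{i\}$. We call $S$ inconsistent if
$|d_i|>3\sqrt{v_i}$ for some $i$. A mass $M$ is excluded as too small if every
$S$ with $|S|\ge9-k$ is inconsistent or has $Z_S(M)<-1.83$. The true mass can
be excluded only if one of these happens for $G$. As there are at most six
W masses, the probability is at most $6\cdot0.0027+0.0337<0.05$.

For $k\le2$ every selection containing CDF is inconsistent. Such a selection
contains at least three other W masses. If CMS or ATLAS is among them, then
$A\ge5.9$, and D0, LHCb and LEP2 carry at most the fraction $3.8/7.8$ of the
weight. The mean is then below $371.2$ and the mean PDF error below $8.3$.
With $a_ju_{W,j}^2<981$ we find
\begin{equation}
\frac{d_{\mathrm{CDF}}}{\sqrt{v_{\mathrm{CDF}}}}>
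\frac{62.3}{(73.2+981/5.9+12.2^2)^{1/2}}>3.1 .
\end{equation}
If CMS and ATLAS are both absent, the ratio is $63.79/20.98=3.04$.

For the selections without CDF we use the lattice input. By (\ref{eq:lat}) it
raises every $t_j$ and is thus the less favourable choice. For $k=1$,
Tab.~\ref{tab:t} gives $Z=-504.1/267.6=-1.88$ at $69\GeV$. For $k=2$ and
$M=58\GeV$, omitting CMS gives $Z=-308.2/166.5=-1.85$, and all other
selections have $Z\le-567.0/267.6=-2.12$. Together with (\ref{eq:main}) we
obtain
\begin{equation}
69\GeV<\MH<161\GeV\quad(k=1),\qquad 58\GeV<\MH<171\GeV\quad(k=2).
\label{eq:two}
\end{equation}
Each end has a confidence level of at least $95\%$, and each interval of at
least $90\%$. We claim no lower bound for $k>2$.

We now allow for {\it non-standard
$\mathrm{Z}\to\mathrm{b\bar b},\mathrm{c\bar c}$ vertices}, the first of which
removed the tight bounds examined in Ref.~\cite{DSW}. Neglecting the small
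heavy-quark share in Drell--Yan production, they affect only the set \LEPq. To
admit this fault in addition to $k$ others, the maximum in (\ref{eq:Mk}) must
also run over the selections of $8-k$ sets that do not contain \LEPq. The
function $t_j$ of \LEPq\ is negative up to $225\GeV$. Adding this set to such a
selection therefore lowers $T$ and raises $V$, and it produces a selection
already covered. The maximum is unchanged, and (\ref{eq:main}) holds as it
stands. In particular, $\MH<198\GeV$ requires only that some four of the eight
other sets be sound.

It remains to examine {\it changes of the input}. The lattice value of $\dah$
raises every $t_j$ and so strengthens every upper bound. For $k=1$ it gives
$Z=443.9/267.6=1.66$ at $146\GeV$, and hence $\MH<146\GeV$. Each bound in
(\ref{eq:main}) and (\ref{eq:two}) is the weaker of the two alternatives. It
is valid if either determination of $\dah$ is right.

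When adjusted to the CT18 parton distributions, the CDF result becomes
$W=432\pm16$~\cite{Gfitter}, which corresponds to $c=13.5$. With unchanged
weights, the selections containing CDF then have $Z_S\ge873.5/434.4>2$, so
(\ref{eq:main}) is not affected. The lower bounds are more fragile, since the
consistency test relies on the error published by CDF.

The top-quark mass enters all predictions and is trusted within its error,
which includes $0.5\GeV$ for the mass definition. Raising it by $1\GeV$ lowers
the two brackets in (\ref{eq:t}) by $6.0$ and $3.0$. Between $161$ and
$225\GeV$ their slopes in $\ln M$ exceed $61$ and $48$. The logarithms of the
bounds (\ref{eq:main}) therefore grow by less than $0.10$ per GeV of such a
shift, as long as the bounds stay below $225\GeV$. Like every indirect
determination of $\MH$, ours also presupposes that no new physics enters the
gauge-boson self-energies or the leptonic couplings.

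In summary, the prediction of a light Higgs boson no longer depends on any
particular measurement of $\MW$ or $\sw$. At $95\%$ confidence we find
$\MH<161\GeV$ if any one of the nine data sets may be arbitrarily wrong, and
$\MH<198\GeV$ if any four may be. This holds for arbitrary PDF correlations,
for either value of $\dah$, and with non-standard heavy-quark vertices. The
numerical gain over the $1\sigma$ bounds of $430$ and $900\GeV$ in
Ref.~\cite{DSW} is due to three decades of measurements and calculations. We
have not materially reduced the standard error of the present global
fits~\cite{Gfitter,PDG}. The gain over these fits is that a bound of comparable
strength is established under much weaker assumptions on the data, with a
confidence level that does not depend on knowing which experiments are right.

\begin{thebibliography}{99}
\bibitem{DSW} S.~Dittmaier, D.~Schildknecht and G.~Weiglein, hep-ph/9602436.
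\bibitem{Gfitter} Y.~Fischer et al.\ (Gfitter Group), arXiv:2607.09861.
\bibitem{PDG} Particle Data Group, global electroweak fit, as quoted in
Table~1.3 of {\it The Anatomy of Electroweak Symmetry Breaking: The Higgs
sector after the LHC}, arXiv:2612.19889.
\bibitem{Chanowitz} M.S.~Chanowitz, hep-ph/0207123; arXiv:0806.0890.
\bibitem{Cowan} G.~Cowan, Eur.\ Phys.\ J.\ C79 (2019) 133.
\bibitem{MW} CDF Collaboration, Science 376 (2022) 170;
CMS Collaboration, Nature 652 (2026) 321;
ATLAS Collaboration, Eur.\ Phys.\ J.\ C84 (2024) 1309;
D0 Collaboration, Phys.\ Rev.\ Lett.\ 108 (2012) 151804;
LHCb Collaboration, JHEP 01 (2022) 036;
S.~Schael et al., Phys.\ Rept.\ 532 (2013) 119.
\bibitem{Bodek} A.~Bodek, H.-S.~Seo and U.-K.~Yang, arXiv:2611.23924, Sect.~3.
\bibitem{Zpole} S.~Schael et al., Phys.\ Rept.\ 427 (2006) 257.
\bibitem{ACFW} M.~Awramik, M.~Czakon, A.~Freitas and G.~Weiglein,
hep-ph/0311148 (updated version, with $M_{\mathrm W}^0=80.3779\GeV$).
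\bibitem{Dub19} I.~Dubovyk, A.~Freitas, J.~Gluza, T.~Riemann and J.~Usovitsch,
arXiv:1906.08815.
\bibitem{ChenFreitas} L.~Chen and A.~Freitas, JHEP 07 (2020) 210;
JHEP 03 (2021) 215.
\bibitem{Dub26} I.~Dubovyk, A.~Freitas, J.~Gluza and J.~Usovitsch,
arXiv:2603.06571.
\bibitem{Mainz} A.~Conigli et al., arXiv:2511.01623; arXiv:2607.03370.
\bibitem{Berger} R.L.~Berger, Technometrics 24 (1982) 295.
\bibitem{BH} Y.~Benjamini and R.~Heller, Biometrics 64 (2008) 1215.
\bibitem{WangOwen} J.~Wang and A.B.~Owen, arXiv:1508.00934.
\bibitem{Kang} H.~Kang, Y.~Lee, T.T.~Cai and D.S.~Small,
Biometrics 78 (2022) 24.
\bibitem{BergerBoos} R.L.~Berger and D.D.~Boos,
J.\ Am.\ Stat.\ Assoc.\ 89 (1994) 1012.
\end{thebibliography}

\end{document}
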